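# A short proof that uniform recurrence of morphic sequences is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitrofanov and Durand proved that one can decide whether a morphic sequence is uniformly recurrent. We give a short, self-contained proof for arbitrary morphisms. After an elementary normalisation, uniform recurrence is witnessed either by a period or by two identities between morphisms and a factor condition. Its failure is witnessed by one missing prefix. The algorithm searches for a witness. The proof uses no matrices, no growth rates and no other decidability theorem.

## 1. Introduction

Let $A,B$ be finite alphabets, and let $\varphi:A^*\to A^*$ and $h:A^*\to B^*$ be morphisms, possibly erasing. Suppose that $\varphi$ is *prolongable* on $a\in A$, meaning that $\varphi(a)$ begins with $a$ and $|\varphi^n(a)|\to\infty$. Put
$$y=\lim_{n\to\infty}\varphi^n(a),\qquad x=h(y).$$
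We call $(\varphi,h,a)$ a *presentation* of $x$. An infinite word is *uniformly recurrent* if each of its factors occurs in all its sufficiently long factors.

**Theorem 1** (Mitrofanov [7], Durand [4]). *Given $(\varphi,h,a)$, one can decide whether $x$ is a uniformly recurrent infinite word.*

### Previous work

Nicolas and Pritykin [9] posed the problem and solved it in polynomial time for pure morphic and for automatic sequences. The general case was settled independently in [7] and [4].

Mitrofanov's proof [7] uses the decidability of HD0L ultimate periodicity, the growth orders $n^d\alpha^n$ of letters, the Tarski–Seidenberg theorem, and the periodic evolution of Rauzy schemes.

Durand's proof [4] is the simplest I know. It bounds the number of derived sequences of $x$ effectively. It uses growth orders, Perron–Frobenius theory with computable constants, quantitative results on return words, and substitutions induced on return words in $y$.

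Mitrofanov treated the problem again in [8]. I have not examined that text in detail, and the comparisons below are with [4] and [7].

### What is new

The contribution is the proof, which rests on the following criterion.

**Definition.** A *certificate* for $(\varphi,h,a)$ consists of integers $n\ge0$ and $p\ge1$, a finite alphabet $C$, and morphisms $\lambda:A^*\to C^*$, $\tau:C^*\to C^*$, $\theta:C^*\to B^*$ such that
$$h\varphi^n=\theta\lambda,\qquad \lambda\varphi^p=\tau\lambda,\qquad \lambda(a)\text{ is a factor of }\lambda\varphi^p(b)\text{ for every }b\in A.$$

A proposed certificate is checked by evaluating morphisms on letters. Section 2 defines *normal* presentations, to which the general problem reduces.

**Theorem 2.** *If $(\varphi,h,a)$ is normal, then $x$ is uniformly recurrent if and only if $x$ is periodic or a certificate exists.*

Three things make the proof short.

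1. Both answers have finite witnesses. So the constants in the proof need not be computed, and periodicity is only ever tested for a given period.
2. We cut $x$ at the occurrences of prefixes of *all* the words $h\varphi^n(b)$, rather than at one prefix of $x$. These cuts are exactly compatible with $\varphi$, so one application of the pigeonhole principle gives the certificate.
3. Linear recurrence is proved directly, and growth orders are replaced by a limit along a subsequence. This removes the primitive components and all the linear algebra.

The proof gives no bound on the running time and does not recover the explicit bounds of [4].

### Ideas taken from elsewhere

Coding by returns to a set of words, and looking for a repeated coding, come from Durand [2, 4]. Lemma 5 is known [4, 5]. Lemma 6 is a form of the equal-growth lemmas in [3, 4, 7], and keeps their idea of trapping a slow word between two fast letters. The reduction in Section 5 is a variant of those of Cobham [1] and Pansiot [10]. Condition (N3) is a one-sided form of Kellendonk's "forcing the border" [6]. Everything we use is proved below.

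## 2. Preliminaries

Positions start at $0$, and $z[i,j)=z_i\cdots z_{j-1}$. A word has *period* $q\ge1$ if its letters at distance $q$ always agree. An infinite word with a period is *periodic*, and is then uniformly recurrent.

### Short factors

Let $\mathrm{Fac}_\ell(w)$ be the set of factors of $w$ of length at most $\ell$. If $\varphi$ is non-erasing, or if $\ell=1$, then
$$\mathrm{Fac}_\ell(\varphi(w))=\bigcup_{v\in \mathrm{Fac}_\ell(w)}\mathrm{Fac}_\ell(\varphi(v)).\tag{1}$$
This has two consequences.

**(F1)** *If $\varphi$ and $h$ are non-erasing, we can compute $\mathrm{Fac}_\ell(y)$ and $\mathrm{Fac}_\ell(x)$, and test whether $x$ has a given period $q$.*

Indeed, the increasing sets $\mathrm{Fac}_\ell(\varphi^n(a))$ are constant once two consecutive ones agree. Formula (1) for $h$ then gives $\mathrm{Fac}_\ell(x)$. To test the period, take $\ell=q+1$.

Call $\varphi$ *$\ell$-stable* if $\mathrm{Fac}_\ell(\varphi^j(b))=\mathrm{Fac}_\ell(\varphi(b))$ for all $j\ge1$ and $b\in A$. This property passes to powers of $\varphi$.

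**(F2)** *If $\varphi$ is non-erasing, or if $\ell=1$, we can compute an $\ell$-stable power of $\varphi$.*

Indeed, by (1), $\varphi$ acts on the finitely many sets of words of length at most $\ell$, and every self-map of a finite set has an idempotent power. Note that replacing $\varphi$ by a power changes neither $y$ nor $x$.

### Cutting at markers

Fix a set of words, called *markers*, all of the same length $m\ge1$. Suppose that $w$ begins and ends with a marker, and let $0=i_0<\dots<i_r=|w|-m$ be all the positions at which markers start in $w$. The *pieces* of $w$ are the overlapping words $w[i_{k-1},i_k+m)$ for $1\le k\le r$. Let $\langle w\rangle$ be their list, regarded as a word of length $r$ whose letters are pieces.

The *body* of a piece is obtained by deleting its last $m$ letters. The product of the bodies of the pieces of $w$ is $w[0,|w|-m)$. If $u$ is a marker and $vuv'$ begins and ends with a marker, then
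$$\langle vuv'\rangle=\langle vu\rangle\,\langle uv'\rangle.\tag{2}$$

### Normal presentations

A presentation is *normal* if $\varphi$ and $h$ are non-erasing, every letter of $A$ occurs in $y$, and:

- **(N1)** $|h\varphi(b)|\ge2|h(b)|$ for every $b\in A$.
- **(N2)** $\varphi$ is $2$-stable.
- **(N3)** For each $b\in A$ there is a letter $b^+$ such that $\varphi(c)$ begins with $b^+$ whenever $c\in A$ and $bc$ is a factor of $y$.

**Proposition 3.** *There is an algorithm which, given any presentation of $x$, either decides whether $x$ is a uniformly recurrent infinite word or outputs a normal presentation of $x$.*

This is proved in Section 5. In Sections 3 and 4 the presentation is normal.

## 3. Tiles

Write $h_n=h\varphi^n$, and call the words $h_n(b)$, $b\in A$, the *$n$-tiles*. The factorisation
$$x=h_n(y_0)h_n(y_1)\cdots$$
is the *$n$-tiling* of $x$. Every $n$-tile appears in it.

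Let $m_n$ and $M_n$ be the least and greatest lengths of an $n$-tile, and put $L=M_1$. Each letter $c$ satisfies $2|h(c)|\le|h\varphi(c)|\le L|h(c)|$. Summing over the letters of $\varphi^n(w)$ gives
$$2|h_n(w)|\le|h_{n+1}(w)|\le L|h_n(w)|\qquad(w\in A^*).\tag{3}$$
In particular $m_0\le L$ and $2m_n\le m_{n+1}\le Lm_n$.

**Lemma 4.**

(a) *If $x$ is uniformly recurrent, then every factor of $x$ of length at most $m_n$ occurs in every $(n+1)$-tile.*

(b) *Suppose that for arbitrarily long prefixes $u$ of $x$ there is an $n$ such that $u$ occurs in every $n$-tile. Then $x$ is uniformly recurrent.*

*Proof.* (a) Let $u$ be such a factor and let $b\in A$. For large $j$, the word $h_n(\varphi^j(b))$ is a long factor of $x$, so it contains $u$. This occurrence meets at most two consecutive $n$-tiles. Thus $u$ occurs in $h_n(v)$ for some $v\in\mathrm{Fac}_2(\varphi^j(b))=\mathrm{Fac}_2(\varphi(b))$, and hence in $h_{n+1}(b)$.

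(b) Every factor of $x$ lies in such a prefix $u$. Every factor of length $2M_n$ contains an $n$-tile, and hence contains $u$. ∎

**Lemma 5.** *Suppose that $x$ is uniformly recurrent and not periodic. There is an integer $K$ such that, for every integer $\ell\ge1$:*

(a) *every factor of $x$ of length at least $K\ell$ contains every factor of $x$ of length at most $\ell$;*

(b) *at most $1+2K\ell/|u|$ occurrences of a nonempty word $u$ start in any $\ell$ consecutive positions of $x$.*

*Proof.* Take $K=2L^3$.

(a) Let $n$ be least with $m_n\ge\ell$, so that $m_n\le L\ell$. Choose $b$ with $|h_{n+2}(b)|=m_{n+2}\le L^3\ell$. By (N2), every letter $c$ of $\varphi^j(b)$, $j\ge1$, occurs in $\varphi(b)$, and so satisfies $|h_{n+1}(c)|\le L^3\ell$.

A factor $w$ of $x$ occurs in $h_{n+1}(\varphi^j(b))$ for large $j$. If $|w|\ge2L^3\ell$, it therefore contains a whole $(n+1)$-tile. Apply Lemma 4(a).

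(b) Suppose that two occurrences of $u$ start at distance $q$, where $1\le q\le|u|/(2K)$. Then $u$ has period $q$ and $|u|\ge K(q+1)$. By (a), $u$ contains every factor of $x$ of length $q+1$. So $x$ has period $q$, a contradiction. Hence distinct occurrences start more than $|u|/(2K)$ apart. ∎

**Lemma 6.** *If $x$ is uniformly recurrent and not periodic, then $M_n/m_n$ is bounded.*

*Proof.* Suppose not. Choose an infinite set $I$ of indices along which $m_n/M_n\to0$ and the limit
$$\mu(w)=\lim_{n\in I}\frac{|h_n(w)|}{M_n}$$
exists for every letter, and hence for every word $w\in A^*$. The function $\mu$ is additive, and (3) gives
$$2\mu(w)\le\mu(\varphi(w))\le L\mu(w).$$
Call $w$ *light* if $\mu(w)=0$ and *heavy* otherwise. Then $\varphi(w)$ is light if and only if $w$ is.

Some letter has $\mu=0$ and some letter has $\mu=1$. The letter $a$ is heavy, because some $\varphi^k(a)$ contains a heavy letter. So $\mu(\varphi^k(a))\to\infty$, and heavy letters occur infinitely often in $y$. Since $y$ begins with $a$ and contains a light letter, it has a factor $e_0v_0f_0$, where $e_0,f_0$ are heavy letters and $v_0$ is a nonempty light word.

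Given such a factor $e_kv_kf_k$, let $e_{k+1}v_{k+1}f_{k+1}$ be the part of $\varphi(e_kv_kf_k)$ that runs from the last heavy letter of $\varphi(e_k)$ to the first heavy letter of $\varphi(f_k)$. Then $v_{k+1}$ is light and contains $\varphi(v_k)$. By (3),
$$|h_n(v_0)|<|h_n(v_1)|<|h_n(v_2)|<\cdots\qquad\text{for every }n.\tag{4}$$

Let $Z_n=x[0,3KM_n)$. Let $O_n$ be the set of pairs $(b,i)$ such that $b$ is a heavy letter and $h_n(b)$ occurs in $Z_n$ at position $i$. By Lemma 5(b),
$$|O_n|\le\sum_{b\text{ heavy}}\Bigl(1+\frac{6K^2M_n}{|h_n(b)|}\Bigr).$$
The right side converges along $I$. So there is an integer $R$ with $|O_n|\le R$ for all $n\in I$.

Take $n\in I$ so large that $|h_n(v_k)|\le M_n$ for $0\le k\le R^2$. Each of the corresponding $R^2+1$ words $h_n(e_kv_kf_k)$ is a factor of $x$ of length at most $3M_n$. By Lemma 5(a), it occurs in $Z_n$. Its first and last tiles give an ordered pair of elements of $O_n$, and this pair determines the length $|h_n(v_k)|$ of the gap between the two tiles. By (4), these $R^2+1$ pairs are distinct. This contradicts $|O_n|\le R$. ∎

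## 4. Certificates and the algorithm

### Proof of Theorem 2

Suppose that a certificate exists. Its two identities give
$$h_{n+kp}=\theta\lambda\varphi^{kp}=\theta\tau^k\lambda\qquad(k\ge0).$$
Apply $\theta\tau^k$ to its factor condition. This shows that the prefix $h_{n+kp}(a)$ of $x$ occurs in $h_{n+(k+1)p}(b)$ for every $b\in A$. By Lemma 4(b), $x$ is uniformly recurrent.

Conversely, suppose that $x$ is uniformly recurrent and not periodic. We construct a certificate.

**Cuts.** For $n\ge1$, the *$n$-markers* are the prefixes of length $m_{n-1}$ of the $n$-tiles. There are at most $|A|$ of them. An *$n$-cut* is any position of $x$ at which an $n$-marker starts.

Every boundary in the $n$-tiling is an $n$-cut. If $N>n$, every $N$-tile begins with an $n$-tile, so every $N$-marker begins with an $n$-marker. Hence every $N$-cut is an $n$-cut.

For $n$-cuts $i\le j$, put
$$\langle i,j\rangle_n=\bigl\langle x[i,j+m_{n-1})\bigr\rangle,$$
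where the word is cut at the $n$-markers. By (2), $\langle i,j\rangle_n\langle j,k\rangle_n=\langle i,k\rangle_n$. Let $C_n$ be the set of pieces that arise in this way.

**Coding the tiles.** Suppose that $y_t=b$ and that the corresponding tile occupies $[i,j)$ in the $n$-tiling. Define
$$\lambda_n(b)=\langle i,j\rangle_n .$$
This does not depend on $t$. Indeed, by (N3), $x[i,j+m_{n-1})$ is $h_n(b)$ followed by the first $m_{n-1}$ letters of $h_{n-1}(b^+)$. We obtain a morphism $\lambda_n:A^*\to C_n^*$. If $\theta_n$ sends each piece to its body, then
$$h_n=\theta_n\lambda_n.\tag{5}$$

**Comparing two levels.** Let $N>n$. A piece in $C_N$ is a word $x[i,j+m_{N-1})$, where $i<j$ are consecutive $N$-cuts. It determines its prefix $x[i,j+m_{n-1})$, and hence determines $\langle i,j\rangle_n$. So there is a morphism $\sigma_{n,N}:C_N^*\to C_n^*$ with
$$\sigma_{n,N}\langle i,j\rangle_N=\langle i,j\rangle_n$$
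for consecutive $N$-cuts, and therefore for all $N$-cuts $i\le j$.

Let $[i,j)$ be occupied by the tile of a letter $b$ in the $N$-tiling. In the $n$-tiling, this interval is occupied by the tiles of the letters of $\varphi^{N-n}(b)$. Thus $\langle i,j\rangle_n=\lambda_n\varphi^{N-n}(b)$, which proves
$$\sigma_{n,N}\lambda_N=\lambda_n\varphi^{N-n}.\tag{6}$$

If $n$ is fixed and $N$ is large, uniform recurrence implies that every $N$-tile contains the word $x[0,|h_n(a)|+m_{n-1})$. The list of pieces of this word is $\lambda_n(a)$. By (2), that list is then a factor of $\langle i,j\rangle_n$. Hence, for all sufficiently large $N$,
$$\lambda_n(a)\text{ is a factor of }\lambda_n\varphi^{N-n}(b)\text{ for every }b\in A.\tag{7}$$

**Pigeonhole.** The length of $\lambda_n(b)$ is the number of $n$-cuts in an interval of length $|h_n(b)|$. By Lemma 5(b),
$$|\lambda_n(b)|\le|A|\Bigl(1+\frac{2KM_n}{m_{n-1}}\Bigr)\le|A|\Bigl(1+2KL\,\frac{M_n}{m_n}\Bigr).$$
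By Lemma 6, this is bounded independently of $n$. Every piece in $C_n$ occurs in some $\lambda_n(b)$, so $|C_n|$ is bounded too.

Rename the elements of each $C_n$ as $1,\dots,|C_n|$. There are now only finitely many possibilities for $(C_n,\lambda_n)$, so one of them, say $(C,\lambda)$, occurs for infinitely many indices. Fix such an index $n$, and then another such index $N>n$ large enough for (7). By (5), (6) and (7), the choices
$$p=N-n,\qquad\theta=\theta_n,\qquad\tau=\sigma_{n,N}$$
complete a certificate. ∎

### Proof of Theorem 1

By Proposition 3, we may assume that the presentation is normal. Enumerate all candidates $(n,p,C,\lambda,\tau,\theta)$ with $C$ of the form $\{1,\dots,r\}$. For $t=1,2,\dots$, do the following.

1. If $x[0,m_t)$ is missing from some $(t+1)$-tile, answer **no**.
2. If $x$ has period $t$, or if the $t$-th candidate is a certificate, answer **yes**.

Each stage is a finite computation, by (F1). The answers are correct by Lemma 4(a) and Theorem 2. If $x$ is not uniformly recurrent, the first test eventually succeeds, by Lemma 4(b). If $x$ is uniformly recurrent, the second eventually succeeds, by Theorem 2. ∎

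## 5. Reduction to a normal presentation

It remains to prove Proposition 3.

### Step 1: erasing letters

By (F2), assume that $\varphi$ is $1$-stable. Let $E=\{b\in A:h\varphi(b)=\varepsilon\}$. Since $\varphi(b)$ and $\varphi^2(b)$ contain the same letters,
$$b\in E\iff h\varphi^2(b)=\varepsilon\iff\varphi(b)\in E^*.$$
Let $\pi$ delete the letters of $E$. Let $\bar\varphi$ and $\bar h$ be the restrictions of $\pi\varphi$ and $h\varphi$ to $(A\setminus E)^*$. Both are non-erasing. Also $\pi\varphi=\bar\varphi\pi$ and $h\varphi=\bar h\pi$, so
$$h\varphi^{n+1}(a)=\bar h\bar\varphi^{\,n}\pi(a).$$

If $a\in E$ or $\bar\varphi(a)=a$, then $x$ is finite and we answer no. Otherwise $(\bar\varphi,\bar h,a)$ presents $x$, and $\bar\varphi$ is still $1$-stable. Drop the bars, and use (F1) to discard the letters that do not occur in $y$.

### Step 2: bounded letters

For $b\in A$, let $S$ be the set of letters of $\varphi(b)$. This is also the set of letters of each $\varphi^n(b)$, $n\ge1$.

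- If $|\varphi(c)|\ge2$ for some $c\in S$, then $|\varphi^n(b)|\to\infty$. Call $b$ *growing*.
- Otherwise $\varphi$ permutes $S$. This permutation is idempotent by $1$-stability, so it is the identity. Thus $\varphi^n(b)=\varphi(b)$ for all $n\ge1$. Call $b$ *bounded*.

A word is *bounded* if all its letters are. The word $\varphi(b)$ is bounded exactly when $b$ is.

For growing $b$, let $f(b)$ and $g(b)$ be the first and last growing letters of $\varphi(b)$. Replacing $\varphi$ by $\varphi^k$ replaces $f,g$ by $f^k,g^k$. So we may assume that $f^2=f$ and $g^2=g$. There are two cases.

*Case 1: for some growing letter $c$ and nonempty bounded word $v$, the word $\varphi(c)$ begins with $vc$ or ends with $cv$.*

Then $\varphi^{n+1}(c)$ begins with $\varphi(v)^nvc$ or ends with $cv\varphi(v)^n$. So $x$ contains all powers of the nonempty word $u=h\varphi(v)$. If $x$ is uniformly recurrent, each of its factors occurs in a power of $u$. Hence $x$ is uniformly recurrent if and only if it has period $|u|$. We decide this by (F1) and stop.

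*Case 2: otherwise.*

Since $f$ and $g$ are idempotent, $\varphi(f(b))$ begins with $f(b)$ and $\varphi(g(b))$ ends with $g(b)$, for every growing $b$. Let $D=\max_{c\in A}|\varphi(c)|$.

If $b$ is growing, $\varphi(b)$ begins with $vf(b)$ for some bounded word $v$. Then $\varphi^n(b)$ begins with $\varphi^{n-1}(v)f(b)$ for $n\ge1$. So every bounded prefix of $\varphi^n(b)$ has length at most $D^2$. The same holds for suffixes, and both bounds are trivial when $b$ is bounded.

We claim that every bounded factor of $\varphi^n(b)$, for $n\ge1$ and $b\in A$, has length at most $3D^2$. This is clear for $n=1$. The word $\varphi^{n+1}(b)$ is a product of at most $D$ words $\varphi^n(c)$. A bounded factor inside one of these is covered by induction. Any other consists of a bounded suffix of one, then at most $D$ words $\varphi^n(c)=\varphi(c)$ with $c$ bounded, then a bounded prefix of another. Each of these three parts has length at most $D^2$, which proves the claim.

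Thus the positions of growing letters in $y$ have bounded gaps. Since $y=\varphi(y)$, so do the positions of letters from
$$F=\{f(b):b\text{ growing}\}.$$
Note that $a\in F$, and that $\varphi(d)$ begins with $d$ for every $d\in F$.

### Step 3: recoding

Use the letters of $F$ as markers of length $1$. They cut $y$ into pieces of bounded length, which form a finite alphabet $\tilde A$. For a piece $wd$ with last letter $d$, define
$$\tilde\varphi(wd)=\langle\varphi(w)d\rangle,\qquad\tilde h(wd)=h(w).$$
The word $\varphi(w)d$ begins and ends with a marker. It is a prefix of $\varphi(wd)$, and so a factor of $y$. Hence $\tilde\varphi$ maps $\tilde A$ into $\tilde A^*$. Both new morphisms are non-erasing.

By (2), $\tilde\varphi\langle wd\rangle=\langle\varphi(w)d\rangle$ for every factor $wd$ of $y$ that begins and ends with a marker. Therefore each piece $wd$ satisfies
$$\tilde\varphi^{\,k}(wd)=\langle\varphi^k(w)d\rangle.\tag{8}$$
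The lengths of these words tend to infinity, because $w$ begins with a growing letter and pieces have bounded length.

If $wd$ is the first piece $\tilde a$ of $y$, the words $\varphi^k(w)d$ are prefixes of $y$. So $\tilde\varphi$ is prolongable on $\tilde a$, its fixed point is the sequence of pieces of $y$, and $(\tilde\varphi,\tilde h,\tilde a)$ presents $x$. We compute $\tilde A$ by starting from $\tilde a$ and applying $\tilde\varphi$ until no new piece appears.

Finally, choose $k$ such that:

- $(\tilde\varphi^{\,k},\tilde h,\tilde a)$ satisfies (N1);
- $\tilde\varphi^{\,k}$ is $2$-stable;
- for each $d\in F$, the word $\varphi^k(d)$ contains at least two occurrences of markers.

The first and third conditions are checkable and hold for all large $k$. The second holds for all multiples of the exponent given by (F2). So we can find such a $k$.

Any piece that follows $wd$ begins with $d$. By (8) and the third condition, its image under $\tilde\varphi^{\,k}$ begins with the piece that is a prefix of $\varphi^k(d)$. That piece depends only on $d$, which proves (N3). Hence $(\tilde\varphi^{\,k},\tilde h,\tilde a)$ is a normal presentation of $x$. ∎
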